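\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\planes}{\mathcal{P}}
\newcommand{\kept}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Geodesic boundary and Hausdorff dimension]{Totally geodesic boundary does not minimize the Hausdorff dimension of the limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact hyperbolic $3$-manifold with totally geodesic boundary. Among the convex cocompact structures on the interior of $M$, the one with convex core $M$ has the least core volume and the least renormalized volume. We disprove the conjecture of Canary, Minsky and Taylor that its limit set also has the least Hausdorff dimension. For every $\epsilon>0$ we construct an $M$ for which this dimension exceeds $2-\epsilon$, while another structure on the same manifold has dimension less than $1.31$. We also show that for every $M$, every such structure has dimension greater than $1.1$.
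\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and statement of results}

We show here that the limit set of a Kleinian group can be a round Sierpi\'nski carpet and still be very far from having the least Hausdorff dimension among its quasiconformal deformations.

R.~Bowen \cite{RBowen} proved that on quasi-Fuchsian space the dimension is least exactly when the limit set is a round circle. R.~Canary, Y.~Minsky and E.~Taylor \cite{CMT} studied the infimum of the dimension over all hyperbolic structures on a given compact $3$-manifold, and determined when it equals one. An acylindrical manifold without torus boundary has a distinguished structure, whose convex core has totally geodesic boundary and whose domain of discontinuity consists of round discs. The conjecture that the infimum is attained at this structure goes back to their work.

The corresponding statement is true for each of the usual notions of volume. P.~Storm \cite{Storm} proved it for the volume of the convex core, confirming a conjecture of F.~Bonahon. It was proved for the renormalized volume by F.~Vargas Pallete \cite{VP} and by M.~Bridgeman, J.~Brock and K.~Bromberg \cite{BBB}, and for the dual volume by F.~Mazzoli \cite{Mazzoli}. To our knowledge the case of the dimension has remained open.

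These results suggest that the conjecture should hold at least approximately. It does not. We prove in Theorem \ref{th:main} and Corollary \ref{co:explicit} that for every $\epsilon>0$ there is a compact hyperbolic $3$-manifold with totally geodesic boundary, whose group $\Gamma$ has a quasiconformal deformation $\Gamma'$ with
\[ \delta(\Gamma)>2-\epsilon \qquad\text{and}\qquad \delta(\Gamma')<1.31 . \]
Here $\delta$ is the dimension of the limit set. In fact $1.31$ can be replaced by any number exceeding the dimension of some compact manifold with totally geodesic boundary. It cannot be replaced by $1.1$, as we show in Theorem \ref{th:lower}.

The proof has some resemblance to the work of D.~Radnell, E.~Schippers and W.~Staubach \cite{RSS} on the Weil-Petersson metric of bordered Riemann surfaces. They need to control an $L^2$ norm which does not lift to the universal cover. To do so they sew caps onto the surface, deform by Beltrami differentials which vanish on the caps, and divide the norm between a compact piece and collars with a standard geometry. The dimension of a limit set is also governed by an $L^2$ invariant of the quotient, the bottom of the spectrum. We start with a Schottky manifold of dimension close to two, and sew on large caps until the convex core has totally geodesic boundary. Every deformation of the Schottky manifold is then nearly realized by a deformation of the sewn manifold which hardly distorts the caps. No theorem of \cite{RSS} is used. The sewing relies on the separability theorems of P.~Scott \cite{Scott} and I.~Agol \cite{Agol}. The idea of enlarging a flexible Kleinian group to a rigid one is familiar from R.~Brooks \cite{Brooks}.

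\subsection{Definition of some invariants}

We regard $\hyp$ as the unit ball with centre $o$. For $x\in\hyp$, let $\omega(x,\cdot)$ be the visual probability measure on the sphere. The Poisson kernel is $e^{-2b}$ for a Busemann function $b$, so
\begin{equation}\label{eq:harnack}
 |\nabla\log\omega(\cdot,X)|\le 2
\end{equation}
for every set $X$ of positive area.

Except in Lemma \ref{le:apollonian}, Kleinian groups are torsion-free and preserve orientation. We write $L(\Gamma)$ for the limit set, $\Omega(\Gamma)$ for its complement, and $\CH(\Gamma)\subset\hyp$ for its convex hull. We call $\Gamma$ convex cocompact if it is non-elementary, $\Omega(\Gamma)\ne\emptyset$, and $\CH(\Gamma)/\Gamma$ is compact. In this case $(\hyp\cup\Omega(\Gamma))/\Gamma$ is compact and the Hausdorff dimension $\delta(\Gamma)$ of $L(\Gamma)$ is less than two. A set is \emph{precisely invariant} under a subgroup $H$ of $\Gamma$ if it is preserved by $H$ and moved off itself by all other elements of $\Gamma$.

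For an open subset $U$ of a hyperbolic manifold, let $\lambda_0(U)$ be the infimum of $\int|\nabla\varphi|^2/\int\varphi^2$ over non-zero Lipschitz functions with compact support in $U$. Set $\lambda_0(\Gamma)=\lambda_0(\hyp/\Gamma)$. For convex cocompact groups, Sullivan's theorem \cite{Sullivan87} states that
\begin{equation}\label{eq:sullivan}
 \lambda_0(\Gamma)=\begin{cases}1,&\delta(\Gamma)\le1,\\ \delta(\Gamma)(2-\delta(\Gamma)),&\delta(\Gamma)\ge 1.\end{cases}
\end{equation}

A Beltrami differential for $\Gamma$ is a $\Gamma$-invariant $(-1,1)$-differential $\mu$ on the sphere with $\|\mu\|_\infty<1$. Let $f^\mu$ be the quasiconformal map with dilatation $\mu$ which fixes three given points, and let $\Gamma^\mu=f^\mu\Gamma(f^\mu)^{-1}$. If $\Gamma$ is convex cocompact then so is $\Gamma^\mu$, and the two quotient manifolds are homeomorphic \cite{Marden}.

\begin{definition}
For a convex cocompact group $\Gamma$, let $\lambda^*(\Gamma)=\sup_\mu\lambda_0(\Gamma^\mu)$.
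\end{definition}

\begin{proposition}\label{pr:continuity}
Let $\mu_j$ and $\mu$ be Beltrami differentials for a convex cocompact group $H$. If $\sup_j\|\mu_j\|_\infty<1$ and $\mu_j\to\mu$ in measure, then $\lambda_0(H^{\mu_j})\to\lambda_0(H^\mu)$.
\end{proposition}
\begin{proof}
The maps $f^{\mu_j}$ converge uniformly to $f^\mu$, so the generators of the groups converge. By Marden's stability theorem \cite{Marden}, $H^{\mu_j}$ is conjugate to $H^\mu$ by a $K_j$-quasiconformal map with $K_j\to1$. These maps and their inverses are H\"older with exponent $1/K_j$. Thus the dimensions converge, and we apply \eqref{eq:sullivan}.
\end{proof}

\section{Deformations of sewn manifolds}

\subsection{Maps which are conformal on most of the sphere}

Let $g$ be a homeomorphism of the sphere. Its barycentric extension $\Psi_g:\hyp\to\hyp$ sends $x$ to the conformal barycentre of $g_*\omega(x,\cdot)$; see A.~Douady and C.~Earle \cite[Section 11]{DE}. It is smooth, $\Psi_{\mathrm{Id}}=\mathrm{Id}$, and $\Psi_{AgB}=A\Psi_gB$ for M\"obius maps $A$ and $B$. It is characterized by this rule and by
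\begin{equation}\label{eq:bary}
 \Psi_g(x)=o\quad\Longleftrightarrow\quad\int g(\xi)\,\omega(x,d\xi)=0\in\mathbb{R}^3 .
\end{equation}
By the implicit function theorem, if $g_n\to g$ uniformly then $\Psi_{g_n}\to\Psi_g$ in $C^1$ on compact sets.

\begin{theorem}\label{th:bary}
For $K\ge1$ and $\epsilon>0$ there is an $\eta>0$ such that the following hold for every $K$-quasiconformal map $g$ of the sphere and every Borel set $X$.
\begin{enumerate}
\item If one of $\omega(x,X)$ and $\omega(\Psi_g(x),g(X))$ is less than $\eta$, then the other is less than $\epsilon$.
\item If the dilatation of $g$ vanishes almost everywhere off $X$, then on $\{x:\omega(x,X)<\eta\}$ the map $\Psi_g$ is injective and its derivative is $(1+\epsilon)$-bilipschitz.
\end{enumerate}
\end{theorem}
\begin{proof}
We may normalize so that $x=\Psi_g(x)=o$. A sequence of $K$-quasiconformal maps has a subsequence which converges either uniformly to a homeomorphism, or to a constant away from one point. By \eqref{eq:bary} the second case cannot occur for normalized maps, so these form a compact family. Claim (1) follows by applying the area distortion theorem \cite{GehringReich} to $g$ and $g^{-1}$.

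If (2) fails, there are normalized maps $g_n$ whose dilatations tend to zero in measure, such that either $D\Psi_{g_n}(o)$ is not $(1+\epsilon)$-bilipschitz, or $\Psi_{g_n}(y_n)=o$ for some $y_n\neq o$. A subsequence converges to a normalized M\"obius map, that is, to a rotation. The $C^1$ convergence rules out the first alternative, and shows that $\Psi_{g_n}$ is eventually injective on a fixed neighbourhood of $o$. In the second alternative, \eqref{eq:bary} gives $\int\xi\,\omega(y_n,d\xi)\to0$. Hence $y_n\to o$, a contradiction.
\end{proof}

\subsection{A preparation theorem}

We now show that deformations of a manifold can be transferred to manifolds obtained from it by sewing on large caps. The following definition isolates what is needed from the sewing.

\begin{definition}\label{de:capping}
Let $H$ be convex cocompact and let $\lambda>0$. A \emph{capping of $H$ with bound $\lambda$} consists of
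\begin{enumerate}
\item convex cocompact groups $\Gamma_1\supset\Gamma_2\supset\cdots$ with intersection $H$,
\item a set $E=HE_0$, where $E_0\subset\Omega(\Gamma_1)$ is compact and has positive area, and
\item an $H$-invariant set $Z\subset\hyp$ on which $\omega(\cdot,E)$ has a positive lower bound,
\end{enumerate}
such that for every $j$ the set $(\hyp\setminus\Gamma_jZ)/\Gamma_j$ is open and has $\lambda_0\ge\lambda$. We call the components of this set the \emph{caps}.
\end{definition}

\begin{theorem}\label{th:prep}
Given a capping of $H$ with bound $\lambda$, and a Beltrami differential $\mu$ for $H$ which vanishes off $E$, we have
\[ \liminf_{j\to\infty}\lambda^*(\Gamma_j)\ge\min\{\lambda,\lambda_0(H^\mu)\}. \]
\end{theorem}

Two lemmas are needed. Write $u=\omega(\cdot,E)$ and $u_j=\omega(\cdot,\Gamma_jE)$.

\begin{lemma}\label{le:precise}
Fix $a>0$. For all large $j$, the set $\{u\ge a\}\cup E$ is precisely invariant under $H$ in $\Gamma_j$.
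\end{lemma}
\begin{proof}
The set $E$ is closed in $\Omega(H)$, and $u$ tends to zero at each point of $\Omega(H)\setminus E$. So $\{u\ge a\}\cup E$ is closed in $\hyp\cup\Omega(H)$, and therefore equals $HQ$ for a compact set $Q\subset\hyp\cup\Omega(\Gamma_1)$. Only finitely many $\gamma\in\Gamma_1$ satisfy $\gamma Q\cap Q\neq\emptyset$. Those which are not in $H$ are not in $\Gamma_j$ for large $j$.
\end{proof}

\begin{lemma}\label{le:tail}
Fix $\epsilon>0$. For all large $j$ and all $x\in\hyp$,
\[ u_j(x)\le\epsilon+\sup_{\gamma\in\Gamma_j}u(\gamma x). \]
\end{lemma}
\begin{proof}
Choose a compact set $F\subset\hyp\cup\Omega(\Gamma_1)$ whose $\Gamma_1$-translates cover $\hyp$. For a finite set $A\subset\Gamma_1$ let $T_A=(\Gamma_1\setminus A)E_0$. As $A$ exhausts $\Gamma_1$, the sets $T_A$ decrease to the empty set and leave every compact subset of $\Omega(\Gamma_1)$. So their area tends to zero, and eventually they stay a fixed Euclidean distance from $F$. We can thus fix $A$ so that $\omega(y,T_A)\le\epsilon$ for all $y\in F\cap\hyp$.

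Let $j$ be so large that $A^{-1}A\cap\Gamma_j\subset H$. Given $x$, choose $\beta\in\Gamma_1$ with $\beta x\in F$. The set $A\cap\beta\Gamma_j$ lies in a single coset $\beta\gamma H$ with $\gamma\in\Gamma_j$. Hence
\[ u_j(x)=\omega(\beta x,\beta\Gamma_jE_0)\le\epsilon+\omega(\beta x,\beta\gamma E)=\epsilon+u(\gamma^{-1}x).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prep}]
By Lemma \ref{le:precise}, for large $j$ there is a Beltrami differential $\mu_j$ for $\Gamma_j$ which equals $\mu$ on $E$ and vanishes off $\Gamma_jE$. Set
\[ f_j=f^{\mu_j},\qquad\Gamma_j'=\Gamma_j^{\mu_j},\qquad H_j'=H^{\mu_j}. \]
The maps $f_j$ are $K$-quasiconformal with $K$ independent of $j$. A point lies in $\gamma E_0$ for only finitely many $\gamma\in\Gamma_1$, so $\Gamma_jE$ decreases to $E$. Thus $\mu_j\to\mu$ pointwise, and Proposition \ref{pr:continuity} gives
\begin{equation}\label{eq:Hconv}
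 \lambda_0(H_j')\longrightarrow\lambda_0(H^\mu).
\end{equation}

Let $\Psi$ be the barycentric extension of $f_j^{-1}$. It intertwines the actions of $\Gamma_j'$ and $\Gamma_j$. The function $w=\omega(\cdot,f_j(\Gamma_jE))$ is positive and descends to $\hyp/\Gamma_j'$. Fix $T>0$ and $0<\epsilon<\inf_Zu$, and let $\eta$ be given by Theorem \ref{th:bary}. We cover $\hyp/\Gamma_j'$ by the open sets
\[ U=\{w<\eta\}\qquad\text{and}\qquad V=\{w>\eta e^{-3T}\}, \]
and estimate each separately.

On $U$ we have $u_j\circ\Psi<\epsilon$, whereas $u_j>\epsilon$ on $\Gamma_jZ$. So by Theorem \ref{th:bary}, $\Psi$ induces an embedding of $U$ into the union of the caps, with $(1+\epsilon)$-bilipschitz derivative. Comparing gradients and volume elements,
\begin{equation}\label{eq:U}
 \lambda_0(U)\ge(1+\epsilon)^{-8}\lambda .
\end{equation}

By Theorem \ref{th:bary}(1) there is an $a>0$, independent of $j$, such that $u_j\circ\Psi\ge3a$ on $V$. Let $W=\Psi^{-1}(\{u>a\})\subset\hyp$. For large $j$, Lemma \ref{le:tail} shows that the image of $W$ in $\hyp/\Gamma_j'$ contains $V$, and Lemma \ref{le:precise} shows that $W$ is precisely invariant under $H_j'$ in $\Gamma_j'$. Thus $V$ is isometric to an open subset of $\hyp/H_j'$, and
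\begin{equation}\label{eq:V}
 \lambda_0(V)\ge\lambda_0(H_j').
\end{equation}

We combine the two estimates by the standard (IMS) localization formula. Let $\theta$ be the function of $\log(w/\eta)$ which is $0$ below $-2T$, is $\pi/2$ above $-T$, and is linear in between. By \eqref{eq:harnack}, $|\nabla\theta|\le\pi/T$. For a test function $\varphi$, the functions $\varphi_1=\varphi\cos\theta$ and $\varphi_2=\varphi\sin\theta$ are supported in $U$ and $V$ respectively, and
\[ \varphi_1^2+\varphi_2^2=\varphi^2,\qquad|\nabla\varphi_1|^2+|\nabla\varphi_2|^2=|\nabla\varphi|^2+\varphi^2|\nabla\theta|^2 . \]
Hence $\lambda_0(\Gamma_j')\ge\min\{\lambda_0(U),\lambda_0(V)\}-\pi^2/T^2$. Insert \eqref{eq:U} and \eqref{eq:V}, let $j\to\infty$ using \eqref{eq:Hconv}, and finally let $T\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{co:prep}
Suppose that we are given a family of cappings of $H$ with bound $\lambda$, in which the complement of $E$ has arbitrarily small area. Then for every $\epsilon>0$, one of the groups $\Gamma_j$ occurring in the family satisfies $\lambda^*(\Gamma_j)>\min\{\lambda,\lambda^*(H)\}-\epsilon$.
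\end{corollary}
\begin{proof}
Choose $\nu$ with $\lambda_0(H^\nu)>\lambda^*(H)-\epsilon$, and let $\mu$ equal $\nu$ on $E$ and zero elsewhere. By Proposition \ref{pr:continuity} the same inequality holds for $\mu$ once the complement of $E$ is small enough. Now apply Theorem \ref{th:prep}.
\end{proof}

\subsection{Sewing caps onto totally geodesic surfaces}\label{se:surfaces}

For the rest of Section 2, let $O$ be a compact connected orientable hyperbolic $3$-manifold with non-empty totally geodesic boundary, and let $\Gamma_O$ be its Kleinian group. Let $N=\hyp/G$ be the double of $O$. The preimage of $\partial O$ in $\hyp$ is a locally finite family $\planes$ of planes, whose mutual distances have a positive lower bound.

Let $H\subset G$ be convex cocompact, and let $\kept$ be the set of planes in $\planes$ which meet $\CH(H)$. It consists of finitely many $H$-orbits, with representatives $\Pi_1,\dots,\Pi_k$. The stabilizer $S_i$ of $\Pi_i$ in $G$ is a closed surface group. Let $B_i=H\cap S_i$. Our first step is to close up the surfaces $\Pi_i/B_i\subset\hyp/H$.

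\begin{theorem}\label{th:surfaces}
For every $\epsilon>0$ there are finite index subgroups $S_i'\subset S_i$ such that $\widehat H=\langle H,S_1',\dots,S_k'\rangle$ is convex cocompact and $\lambda^*(\widehat H)>\lambda^*(H)-\epsilon$.
\end{theorem}

Groups of this kind appear in the combination theorems of R.~Gitik \cite{Gitik} and of M.~Baker and D.~Cooper \cite{BakerCooper}. We construct them directly, since we need to identify the caps. We may assume that $\kept\ne\emptyset$.

For $\Pi\in\kept$, the orthogonal projection $p_\Pi$ onto $\Pi$ extends continuously to the closed ball minus the circle $\partial\Pi$. Define
\[ r_\Pi(x)=d(p_\Pi(x),\CH(H)), \]
and set $r_\Pi=\infty$ on $\partial\Pi$. This is a continuous map from $\hyp\cup\Omega(H)$ to $[0,\infty]$. On $\hyp$ it is $1$-Lipschitz and has convex sublevel sets, because $p_\Pi$ is $1$-Lipschitz and maps geodesic segments to geodesic segments.

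\begin{lemma}\label{le:projections}
There is a $c\ge2$ with the following properties.
\begin{enumerate}
\item The subsets $\{r_\Pi>c\}$ of $\hyp$, for $\Pi\in\kept$, are pairwise disjoint, and $r_\Pi\le c$ on every other plane of $\kept$.
\item On any compact set $Q\subset\hyp\cup\Omega(H)$, we have $r_\Pi\le2$ for all but finitely many $\Pi\in\kept$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first claim that $r_\Pi\le1$ on $\CH(H)$. Let $x\in\CH(H)$ and $q\in\Pi\cap\CH(H)$. The triangle with vertices $x$, $p_\Pi(x)$, $q$ has a right angle at $p_\Pi(x)$. This vertex is therefore within $\log(1+\sqrt2)<1$ of the opposite side, which lies in $\CH(H)$.

Let $\Pi,\Pi'\in\kept$ be distinct. The plane which perpendicularly bisects their common perpendicular bounds a closed half-space containing $\Pi'$. The distance from this half-space to $\Pi$ is bounded below, so its projection to $\Pi$ has bounded diameter. Since it meets $\CH(H)$, we have $r_\Pi\le c$ on it for a uniform $c$. Similarly $r_{\Pi'}\le c$ on the opposite half-space. This proves (1).

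For (2), enlarge $Q$ so that it meets $\CH(H)$. By local finiteness the Euclidean diameters of the planes of $\kept$ tend to zero. Since these planes meet $\CH(H)$, they accumulate only on $L(H)$, which is disjoint from $Q$. So $p_\Pi(Q)$ has diameter at most one for all but finitely many $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:surfaces}]
Let $r=\max\{2,\sup_{\Pi\in\kept} r_\Pi\}$. By Lemma \ref{le:projections}(2), this $H$-invariant function is continuous on $\hyp\cup\Omega(H)$, and finite off the circles $\partial\Pi$. Fix a large $R>c$ and put
\[ E=\{z\in\Omega(H):r(z)\le R+1\},\qquad Z=\{x\in\hyp:r(x)\le R\}. \]
The quotient $E/H$ is compact, and the area of the complement of $E$ tends to zero as $R\to\infty$. The closure of $Z$ in $\hyp\cup\Omega(H)$ is $H$-cocompact. Its points on the sphere are interior to $E$, so $\omega(\cdot,E)$ tends to one there. Thus $\omega(\cdot,E)$ has a positive lower bound on $Z$.

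We now do the sewing. The surface $\Pi_i/B_i$ is properly embedded in $\hyp/H$, so the bordered surface
\[ Y_i(t)=\{x\in\Pi_i:d(x,\CH(H))\le t\}/B_i \]
is compact. It is the quotient of a convex set, so its fundamental group is $B_i$, which is thus finitely generated. By Scott's theorem \cite{Scott}, $B_i$ is the intersection of finite index subgroups $S_{i1}\supset S_{i2}\supset\cdots$ of $S_i$. Let $t_j=R+1+j$. Passing to a subsequence of the groups, we may assume that $Y_i(t_j)$ embeds in the closed surface $\Sigma_{ij}=\Pi_i/S_{ij}$.

Identify $\hyp/S_{ij}$ with $\Sigma_{ij}\times\mathbb{R}$ by normal coordinates, and consider the hyperbolic manifolds
\[ A_j=\{x\in\hyp:r(x)<t_j\}/H,\qquad C_{ij}=(\Sigma_{ij}\setminus Y_i(R))\times\mathbb{R}. \]
By Lemma \ref{le:projections}(1), the part of $A_j$ where $r>R$ is the disjoint union of the collars $\{R<r_{\Pi_i}<t_j\}/B_i$. The $i$th collar also embeds isometrically in $C_{ij}$. Let $X_j$ be obtained by sewing each $C_{ij}$ to $A_j$ along this collar.

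The function $\max\{r,R\}$ on $A_j$, extended by the constant $t_j$, is locally $1$-Lipschitz on $X_j$. Where it is less than $t_j$ we are in $A_j$, and where it exceeds $R$ we are in one of the $C_{ij}$. It follows that $X_j$ is Hausdorff. The sets where it is at most $t_j-\frac12$, or at least $R+\frac12$, are closed subsets of complete manifolds, so $X_j$ is complete. The projections of the pieces to $N$ agree on the collars. Hence $X_j$ covers $N$, and $X_j=\hyp/\Gamma_j$ with $H\subset\Gamma_j\subset G$.

Up to homotopy, $X_j$ is $A_j$ with the surfaces $\Sigma_{ij}$ attached along the $Y_i(R)$. The set $\{r<t_j\}$ is convex, so van Kampen's theorem gives $\Gamma_j=\langle H,S_{1j},\dots,S_{kj}\rangle$. In particular these groups decrease. Their intersection is $H$, because the sets $\{r<t_j\}$ exhaust $\hyp$ and are precisely invariant under $H$ in $\Gamma_j$.

Each point of $E$, and each ideal endpoint of a line $\{y\}\times\mathbb{R}$ in $C_{ij}$, has a half-space neighbourhood which embeds in $X_j$. These points therefore belong to $\Omega(\Gamma_j)$. Now $X_j$ is covered by $\{r\le R+1\}/H$ and by the lines over compact subsets of the $\Sigma_{ij}\setminus Y_i(R)$. So some compact subset of $\hyp\cup\Omega(\Gamma_j)$ has translates covering $\hyp$. Its intersection with $\CH(\Gamma_j)$ is compact, and hence $\Gamma_j$ is convex cocompact.

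We have obtained a capping of $H$ for each large $R$. The caps are the components of the $C_{ij}$. They lie in Fuchsian manifolds, so by \eqref{eq:sullivan} the bound is $\lambda=1$. Since $\lambda^*(H)\le1$, Corollary \ref{co:prep} completes the proof.
\end{proof}

\subsection{Sewing on finite covers}

The second step makes the boundary of the convex core totally geodesic. This time the caps come from finite covers of $O$.

\begin{theorem}\label{th:covers}
Let $H\subset G$ be convex cocompact and let $\epsilon>0$. There is a compact hyperbolic $3$-manifold with non-empty totally geodesic boundary whose group $\Gamma$ satisfies $H\subset\Gamma\subset G$ and
\[ \lambda^*(\Gamma)>\min\{\lambda_0(\Gamma_O),\lambda^*(H)\}-\epsilon . \]
\end{theorem}
\begin{proof}
Let $\widehat H$ be given by Theorem \ref{th:surfaces} with $\epsilon/2$ in place of $\epsilon$. We will construct cappings of $\widehat H$. Let $Z$ be the union of the planes in $\widehat H\kept$. Then $Z/\widehat H$ is compact, and the circles bounding these planes lie in $L(\widehat H)$.

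By Agol's theorem \cite{Agol}, every finitely generated subgroup of $G$ is an intersection of finite index subgroups. Choose such subgroups $G_1\supset G_2\supset\cdots$ with intersection $G_\infty=\widehat H$. For $1\le j\le\infty$, remove from $\hyp$ the planes of $\planes\setminus G_j\kept$. One component of the remainder contains $\CH(H)$ and all the planes of $\kept$. Let $D_j$ be its closure, and let $\Gamma_j$ be the stabilizer of $D_j$ in $G_j$.

The group $G_j$ permutes the components. Since $H$ preserves $\CH(H)$ and $S_i'$ preserves $\Pi_i$, we have $\widehat H\subset\Gamma_j$. Since $D_{j+1}\subset D_j$, we also have $\Gamma_{j+1}\subset\Gamma_j$. Thus the $\Gamma_j$ decrease to $\widehat H$. For finite $j$, the manifold $D_j/\Gamma_j$ is one of the pieces obtained by cutting the closed manifold $\hyp/G_j$ along disjoint closed totally geodesic surfaces. It is therefore compact with totally geodesic boundary.

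Call the open disc on the far side of a boundary plane of $D_\infty$ a \emph{free disc}. We claim that the free discs cover almost all of the sphere. The planes of $\planes$ cut $\hyp$ into countably many copies of the universal cover of $O$, each with ideal boundary of area zero. Almost every point $z$ lies in $\Omega(\widehat H)$ and in none of these ideal boundaries. A ray from $\CH(H)$ to such a point crosses infinitely many planes of $\planes$, and these shrink to $z$. They cannot all belong to $\widehat H\kept$, since $z\notin L(\widehat H)$. The first one which does not is a boundary plane of $D_\infty$, and its free disc contains $z$.

Next, each free disc lies in $\Omega(\Gamma_j)$ for large $j$. It is enough to show that a plane $\Pi$ which belongs to $G_j\kept$ for all finite $j$ belongs to $\widehat H\kept$. Write $Z=\widehat HQ$ with $Q$ compact, and fix $x\in\Pi$. The finite set $\{\gamma\in G:x\in\gamma Q\}$ meets every $G_j$, so it meets $\widehat H$, as required.

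Now let $E_0$ be a compact subset of finitely many free discs, whose complement has area as small as we please, and let $E=\widehat HE_0$. After discarding finitely many terms of the sequence, $E_0\subset\Omega(\Gamma_1)$. Then each $D_j/\Gamma_j$ has non-empty boundary, and $\Gamma_j$ is convex cocompact. Since $Z/\widehat H$ is compact, $\omega(\cdot,E)$ has a positive lower bound on $Z$.

Finally, $\Gamma_jZ$ is the union of all planes of $\planes$ in the interior of $D_j$. So each cap is a finite cover of $O$, with some boundary components deleted and with Fuchsian ends attached to the others. It is thus isometric to an open subset of a finite cover of $\hyp/\Gamma_O$. Passing to a finite index subgroup does not change the limit set, so the capping has bound $\lambda_0(\Gamma_O)$. The theorem follows from Corollary \ref{co:prep}.
\end{proof}

\section{Hausdorff dimension on the deformation space}

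\subsection{Schottky subgroups of large dimension}

It remains to choose $H$. The subgroups we need were found by L.~Bowen \cite{LBowen}. We include a short proof based on virtual fibering.

\begin{theorem}\label{th:schottky}
Let $\hyp/G$ be a closed hyperbolic $3$-manifold and let $\epsilon>0$. There is a convex cocompact $H\subset G$ with $\delta(H)>2-\epsilon$ and $\lambda^*(H)=1$.
\end{theorem}
\begin{proof}
By \cite{Agol}, a finite cover of $\hyp/G$ fibers over the circle. Let $F\subset G$ be the group of the fiber, and let $F_0$ be the kernel of a surjection $F\to\mathbb{Z}$. Passing to an infinite cyclic cover does not increase $\lambda_0$, as one sees by multiplying the lift of a test function by a slowly varying cutoff. Applying this twice, $\lambda_0(F_0)=0$.

Take a test function on $\hyp/F_0$ with small Rayleigh quotient. Its support lies in a compact connected submanifold, which lifts isometrically to $\hyp/H$ for a finitely generated non-abelian subgroup $H\subset F_0$. Thus $\lambda_0(H)$ is as small as we please.

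Finitely generated subgroups of infinite index in a fiber group are geometrically finite \cite{ScottSwarup}. Since $G$ has no parabolics, $H$ is convex cocompact, and \eqref{eq:sullivan} gives $\delta(H)>2-\epsilon$. The group $H$ is free, so it is a Schottky group \cite{Maskit}. All Schottky groups of the same rank are quasiconformally conjugate \cite{Chuckrow}. Some of them have limit set contained in a circle, so $\lambda^*(H)=1$.
\end{proof}

\subsection{The counterexamples}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $O$ be any compact connected orientable hyperbolic $3$-manifold with non-empty totally geodesic boundary, and let $\epsilon>0$. There is another such manifold, whose group $\Gamma$ has a quasiconformal deformation $\Gamma'$ with
\[ \delta(\Gamma)>2-\epsilon\qquad\text{and}\qquad\delta(\Gamma')<\delta(\Gamma_O)+\epsilon . \]
\end{theorem}
\begin{proof}
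Let $\hyp/G$ be the double of $O$, and take $H$ from Theorem \ref{th:schottky}. For any $\epsilon'>0$, Theorem \ref{th:covers} gives a group $\Gamma\supset H$ of the required kind and a deformation $\Gamma'$ with $\lambda_0(\Gamma')>\lambda_0(\Gamma_O)-\epsilon'$. The first inequality holds because $L(\Gamma)\supset L(H)$. Since $L(\Gamma_O)$ contains circles, $\delta(\Gamma_O)\ge1$. The function $s(2-s)$ is strictly decreasing on $[1,2]$, so for small $\epsilon'$ the second inequality follows from \eqref{eq:sullivan}.
\end{proof}

Any single choice of $O$ disproves the conjecture. To obtain an explicit constant we choose $O$ close to the Apollonian gasket, whose dimension is $\delta_A=1.3056\ldots$ \cite{VW}. The next proof follows C.~McMullen's argument for the continuity of dimension under strong convergence \cite{McMullen}.

\begin{lemma}\label{le:apollonian}
There are manifolds $O_m$ as in Theorem \ref{th:main} with $\limsup_{m\to\infty}\delta(\Gamma_{O_m})\le\delta_A$.
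\end{lemma}
\begin{proof}
For $4\le m\le\infty$, let $P_m$ be the region bounded by four planes, placed symmetrically about $o$, which meet pairwise at angle $\pi/m$. Let $W_m$ be the group generated by the reflections in them. For finite $m$, any three of the planes have a common perpendicular plane, and these truncate $P_m$ to a compact polyhedron. So a torsion-free orientation-preserving subgroup of finite index in $W_m$ is the group of a manifold $O_m$ of the required kind. The group $W_\infty$ is geometrically finite, and its limit set is the Apollonian gasket. This set consists of conical points and of the orbits of the six points of tangency.

Suppose that $\delta_m=\delta(W_m)\to s>\delta_A$ along a subsequence. Let $\nu_m$ be the Patterson-Sullivan probability measure on $L(W_m)$, which is conformal of dimension $\delta_m$ \cite{Sullivan79}. A weak limit $\nu$ is conformal of dimension $s$ for $W_\infty$. The Poincar\'e series of $W_\infty$ converges at $s$, so by the shadow lemma $\nu$ gives no mass to the conical points. Each point of $\Omega(W_\infty)$ is interior to the ideal boundary of the union of two adjacent translates of $P_\infty$. It thus has a neighbourhood which lies in $\Omega(W_m)$ for all large $m$, and so $\nu(\Omega(W_\infty))=0$. Therefore $\nu$ has an atom at a point of tangency.

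After conjugating by a convergent sequence of M\"obius maps, we may assume that this point is $\infty$ and that the two corresponding circles are straight lines for every $m$. The product of the reflections in these lines is a Euclidean rotation $a_m$ of order $m$, converging to a non-trivial translation. For finite $m$ the ideal boundary of $P_m$ lies in $\Omega(W_m)$, and it is a wedge minus two uniformly bounded discs. Hence $L(W_m)$ is covered by the sets $a_m^nD$ with $|n|\le m/2$, where $D$ is a fixed bounded disc. For such $n$,
\[ |a_m^n(0)|=|a_m(0)|\,\frac{|\sin(\pi n/m)|}{\sin(\pi/m)} \]
is comparable to $|n|$, uniformly in $m$. So the spherical derivative of $a_m^n$ on $D$ is $O(n^{-2})$. Since $\delta_m\ge1$, we get $\nu_m(\{|z|>t\})=O(1/t)$ uniformly in $m$. Thus $\nu$ has no atom at $\infty$, a contradiction.
\end{proof}

Together with Theorem \ref{th:main} and \eqref{eq:sullivan}, this gives the following.

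\begin{corollary}\label{co:explicit}
For every $\epsilon>0$ there is a compact orientable hyperbolic $3$-manifold with totally geodesic boundary, whose group $\Gamma$ has a quasiconformal deformation $\Gamma'$ with $\delta(\Gamma)>2-\epsilon$ and $\delta(\Gamma')<1.31$. In particular $\lambda_0(\Gamma)<2\epsilon$ while $\lambda_0(\Gamma')>0.9$.
\end{corollary}

\subsection{An explicit lower bound}

We conclude by showing that the constant $1.31$ cannot be lowered by much. The proof uses a function of the distance to the convex core, in the manner of Canary \cite{Canary}, chosen so that the dual volume appears.

\begin{theorem}\label{th:lower}
Let $M$ be a compact orientable hyperbolic $3$-manifold with non-empty totally geodesic boundary. Every quasiconformal deformation $\Gamma'$ of its group satisfies
\[ \delta(\Gamma')\ge1+\frac{\operatorname{vol}(M)}{\operatorname{vol}(M)+5\pi|\chi(\partial M)|}>1.1 . \]
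\end{theorem}
\begin{proof}
Let $V$ be the volume of the convex core of $\hyp/\Gamma'$, let $A=2\pi|\chi(\partial M)|$ be the area of its boundary, and let $\ell$ be the length of its bending lamination. We use three known inequalities:
\begin{equation}\label{eq:known}
 V-\tfrac12\ell\ge\operatorname{vol}(M),\qquad\ell\le3A,\qquad\operatorname{vol}(M)\ge0.29\,A .
\end{equation}
For the first, the infimum of the dual volume $V-\ell/2$ over the deformation space equals that of $V$ \cite{Mazzoli}, which is $\operatorname{vol}(M)$ \cite{Storm}. The second is the Bridgeman-Canary bound for incompressible boundary; see \cite[Section 2.6]{BBB}. The third is Miyamoto's inequality \cite{Miyamoto}.

Let $t$ be the distance to the convex core. For $t>0$ its level set has area $A\cosh^2t+\ell\sinh t\cosh t$. Fix $s\in(\delta(\Gamma'),2)$. The limit set contains a Jordan curve, so $s>1$, and $\varphi=(\cosh t)^{-s}$ and its gradient are square integrable. Outside the core,
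\[ |\nabla\varphi|^2-s(2-s)\varphi^2=2s(s-1)(\cosh t)^{-2s}-s^2(\cosh t)^{-2s-2}. \]
Let $I_a=\int_0^\infty(\cosh t)^{-a}\,dt$. Integration by parts gives $(2s-2)I_{2s-2}=(2s-1)I_{2s}$. Since $\lambda_0(\Gamma')\ge s(2-s)$, we obtain
\[ 0\le\int\left(|\nabla\varphi|^2-s(2-s)\varphi^2\right)=s(s-1)I_{2s}A+\frac s2\,\ell-s(2-s)V . \]
As $I_{2s}\le I_2=1$, this implies
\[ (2-s)\left(V-\tfrac12\ell\right)\le(s-1)\left(A+\tfrac12\ell\right). \]
By \eqref{eq:known}, $(2-s)\operatorname{vol}(M)\le\frac52(s-1)A$. Letting $s$ decrease to $\delta(\Gamma')$ proves the first inequality of the theorem. The second follows because $0.29/2.79>0.1$.
\end{proof}

\begin{remark}
The infimum of the dimension, over all convex cocompact structures on all acylindrical manifolds, thus lies between $1.1$ and $\delta_A$. We do not determine it. Our construction also gives no control on the genus or the number of the boundary components in Theorem \ref{th:main}.
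\end{remark}

\end{document}
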